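\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Conf}{\mathcal{S}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uz}{\underline{\zeta}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Rigidity and Tolerance for Gaussian zeroes and Ginibre eigenvalues:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\D$ be a bounded open set in the plane. Ghosh and Peres proved that the
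Ginibre points outside $\D$ determine the number of points in $\D$, and that the
zeroes of the planar Gaussian Analytic Function outside $\D$ determine the number
and the sum of the zeroes in $\D$. They also proved that, subject to these
constraints, the conditional law of the inside points is equivalent to Lebesgue
measure. We give a short proof of all these statements. For the Ginibre
ensemble, the equivalence follows from Montel's theorem, with no estimate on the
outside points. For the Gaussian zeroes, it follows by dividing the function by a
fixed polynomial and computing one relative entropy.
\end{abstract}

\section{Introduction}

A planar point process $\Pi$ is a random element of the space $\Conf$ of locally
finite configurations in $\C$. We identify configurations with their counting
measures, allowing multiplicities; the vague topology then makes $\Conf$ a Polish
space. A bounded open set $\D$ splits $\Pi$ into a finite part $\Pi_\inn$ in $\D$
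and a remainder $\Pi_\out$. The latter lies in the set $\Conf_\out$ of
configurations that avoid $\D$.

How much of $\Pi_\inn$ can be read off from $\Pi_\out$? For a Poisson process,
nothing can. Ghosh and Peres \cite{GP} settled the question for the infinite
Ginibre ensemble $\G$ and for the zero set $\Z$ of the planar Gaussian Analytic
Function (GAF)
\[
 f(z)=\sum_{k=0}^\infty \xi_k\frac{z^k}{\sqrt{k!}},
\]
whose coefficients $\xi_k$ are independent standard complex Gaussians. Our
purpose is to give a simpler proof of their answer, which consists of the four
theorems below.

List the points of $\Pi_\inn$ in uniform random order to get a vector $\uz$, and
write $\rho(\Pi_\out,\cdot)$ for its regular conditional distribution given
$\Pi_\out$. Two measures are \emph{equivalent}, written $\mu\equiv\nu$, if they
have the same null sets.

\begin{theorem}\label{gin-1}
Almost surely $|\G_\inn|=N(\G_\out)$, for some measurable
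$N:\Conf_\out\to\{0,1,2,\dots\}$.
\end{theorem}

\begin{theorem}\label{gin-2}
Almost surely $\rho(\G_\out,\cdot)$ is equivalent to Lebesgue measure on
$\D^{N(\G_\out)}$.
\end{theorem}

The Gaussian zeroes obey exactly one further constraint.

\begin{theorem}\label{gaf-1}
Almost surely $|\Z_\inn|=N(\Z_\out)$ and $\sum_{z\in\Z_\inn}z=S(\Z_\out)$, for
some measurable $N:\Conf_\out\to\{0,1,2,\dots\}$ and $S:\Conf_\out\to\C$.
\end{theorem}

\begin{theorem}\label{gaf-2}
Almost surely $\rho(\Z_\out,\cdot)$ is equivalent to Lebesgue measure on the
hyperplane section $\{a\in\D^{N(\Z_\out)}:\sum_i a_i=S(\Z_\out)\}$.
\end{theorem}

Theorems \ref{gin-1} and \ref{gaf-1} express \textbf{rigidity}, and Theorems
\ref{gin-2} and \ref{gaf-2} express \textbf{tolerance}. The proof of rigidity in
\cite{GP} is already short, and we follow it. The difficulty lies in tolerance.
There, following a suggestion of Nazarov and Sodin, Ghosh and Peres bound the
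conditional densities of finite approximations from above and below. This takes
estimates on inverse power sums and on symmetric functions of the outside
points, a family of good events, and a limit theorem for conditional measures.
The proofs given here need none of these.

Theorem \ref{gin-2} has since been approached in other ways. Osada and Shirai
\cite{OS} showed that reduced Palm measures of $\G$ of the same order are
equivalent. Bufetov and Qiu \cite{BQ1,BQ2} extended this to generalized Fock
spaces and computed the conditional measures, and Lebl\'e \cite{Le} proved DLR
equations for the planar Coulomb gas at all temperatures. Each of these works
has to make sense of a conditionally convergent sum or product over the infinite
configuration. Closest in spirit to our Ginibre argument is that of Thoma
\cite{Th}, who uses local averaging to show that the conditional law of a
Coulomb gas is absolutely continuous. As he notes, his bound does not give
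equivalence.

For the Gaussian zeroes, Gangopadhyay, Ghosh and Tan \cite{GGT} developed the
scheme of \cite{GP} to cover a family of Gaussian entire functions, with two-sided
bounds on the conditional densities. Ghosh \cite{Gh} deduced the equivalence of
Palm measures from tolerance. Our argument in effect runs in the opposite
direction. We do not seek the explicit densities or the bounds found in these
papers, nor the by-products of \cite{GP} on inverse power sums and on the
reconstruction of $f$.

\section{Plan of the paper}

Section \ref{models} lists the standard facts that we use about the two models,
and Section \ref{outline} explains the ideas and their sources. Rigidity is proved
in Section \ref{rigidity}. Section \ref{general} contains two general propositions
on equivalent measures. Theorem \ref{gin-2} is proved in Section \ref{tolgin}, and
Theorem \ref{gaf-2} in Section \ref{tolgaf}.

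\section{Models and Setup}\label{models}

\subsection{The Ginibre Ensemble}

The finite ensemble $\G_n$ consists of $n$ points with joint density proportional
to
\begin{equation}\label{gindens}
 \prod_{i<j}|z_i-z_j|^2\prod_i e^{-|z_i|^2}.
\end{equation}
As $n\to\infty$ it converges in distribution to $\G$, whose one and two point
intensities with respect to Lebesgue measure are
\begin{equation}\label{ginint}
 \rho_1(z)=\pi^{-1},\qquad \rho_2(z,w)=\pi^{-2}\bigl(1-e^{-|z-w|^2}\bigr).
\end{equation}
See \cite{Gin,HKPV}.

\subsection{The GAF zero process}

Almost surely $f$ is entire, is not a polynomial, and has only simple zeroes
\cite[Chapter 2]{HKPV}. Write $f_n$ for its Taylor polynomial of degree $n$.
Jointly complex Gaussian variables $X,Y$, each of them standard, with
$\E[X\overline Y]=\theta$ satisfy
$\Cov(\log|X|,\log|Y|)=\sum_{j\ge1}|\theta|^{2j}/(4j^2)$
\cite[Section 3.5]{HKPV}. Since $\E[f(z)\overline{f(w)}]=e^{z\overline w}$, it
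follows that
\begin{equation}\label{logcov}
 0\le\Cov\bigl(\log|f(z)|,\log|f(w)|\bigr)\le e^{-|z-w|^2}.
\end{equation}

\subsection{The General Setup}

Let $\Pi$ be $\G$ or $\Z$, and put $\Pi(\varphi)=\sum_{z\in\Pi}\varphi(z)$. Let
$\Omega^m$ be the event $\{|\Pi_\inn|=m\}$, and define a measure on
$\D^m\times\Conf_\out$ by
\[
 \mu_m(E)=\P\bigl(\Omega^m\cap\{(\uz,\Pi_\out)\in E\}\bigr).
\]
Tolerance is trivial on $\Omega^0$, so we always take $m\ge1$ with
$\P(\Omega^m)>0$. Lebesgue measure on $\C$ or $\C^m$ is written $\dd z$, $\dd a$,
and so on. Spaces of holomorphic functions carry the topology of locally uniform
convergence. The zero configuration $Z(g)\in\Conf$ of an entire function
$g\neq0$ depends continuously on $g$, by Hurwitz's theorem.

\section{An outline of the proof strategy}\label{outline}

Rigidity comes from linear statistics of small variance, as in \cite{GP}. The
variance bounds are known \cite{RV,ST,NS}, and we include their short proofs.

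For tolerance we identify the null sets of the \emph{joint} law $\mu_m$, and
condition only at the end. This last step is the one by which conditional measures
are obtained from Palm measures in \cite{Bu,BQ2}.

In $\G_n$, the conditional density of the inside points is a fixed weight times
$|F_n|^2$, where $F_n$ is a holomorphic function of norm one. Such functions form
a normal family. We therefore carry $F_n$ along as an extra coordinate in the weak
limit, a device familiar from the study of disordered systems \cite{AW}. There is
no need to identify the limit $F$, or to show that it is a function of $\G_\out$.
It is enough that a nonzero holomorphic function vanishes only on a null set.

For the GAF, we divide $f$, with remainder, by a \emph{deterministic} polynomial
with roots $a_1,\dots,a_m$. The quotient $g_a$ is again Gaussian. A change of
variables of Kac--Rice type shows that, as far as null sets are concerned, $Z(g_a)$
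is the outside configuration when the inside one is $a$. It remains to show that
$g_a$ and $g_b$ have equivalent laws when $\sum a_i=\sum b_i$. This is an instance
of the Feldman--H\'ajek criterion \cite{Fe,Ha}, and we prove it directly by
relative entropy, in the manner of H\'ajek. Everything comes down to the
convergence of $\sum_k k!/(k+r)!$ for $r\ge2$. These series, and the expansion of a
quotient in the $\xi_k$, also underlie the symmetric function estimates of
\cite{GP}. There the divisor is random, so the quotient is not Gaussian.

\section{The Rigidity Phenomenon}\label{rigidity}

\begin{proposition}\label{variance}
For $\varphi\in C_c^\infty(\C)$,
\[
 \Var\G(\varphi)\le\frac1{2\pi}\|\nabla\varphi\|_2^2,
 \qquad
 \Var\Z(\varphi)\le\frac1{4\pi}\|\Delta\varphi\|_2^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{ginint},
\[
 \Var\G(\varphi)=\frac1{2\pi^2}\int\|\varphi(\cdot+w)-\varphi\|_2^2\,e^{-|w|^2}\dd w,
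\]
and $\|\varphi(\cdot+w)-\varphi\|_2\le|w|\,\|\nabla\varphi\|_2$. This gives the
first bound. For the second, Green's formula gives
$\Z(\varphi)=\frac1{2\pi}\int\Delta\varphi\,\log|f|\,\dd z$. By \eqref{logcov} and
the Cauchy--Schwarz inequality,
\[
 \Var\Z(\varphi)\le\frac1{4\pi^2}\iint|\Delta\varphi(z)||\Delta\varphi(w)|
 e^{-|z-w|^2}\dd z\,\dd w\le\frac1{4\pi}\|\Delta\varphi\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{gin-1} and \ref{gaf-1}}]
Take $r_0$ with $\D\subset\{|z|\le r_0\}$, and a smooth $\psi$ equal to $1$ for
$|z|\le r_0$ and to $0$ for $|z|\ge2r_0$. Put
\[
 \psi_j(z)=\psi(2^{-j}z),\qquad \Psi_L=\frac1L\sum_{j=1}^{L}\psi_j ,
\]
so that $\Psi_L=1$ on $\D$. The functions $\nabla\psi_j$, $\Delta\psi_j$ and
$\Delta(z\psi_j)$ vanish off the annulus $2^jr_0<|z|<2^{j+1}r_0$. By scaling, their
$L^2$ norms are bounded in $j$. The annuli are disjoint, so Proposition
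\ref{variance} shows that $\G(\Psi_L)$, $\Z(\Psi_L)$ and $\Z(z\Psi_L)$ have
variance $O(1/L)$.

Let $(\Pi,\varphi)$ be $(\G,1)$, $(\Z,1)$ or $(\Z,z)$, and put
$\Phi_k=\varphi\Psi_{2^k}$. The variances of $\Pi(\Phi_k)$ are summable, so
$\Pi(\Phi_k)-\E\,\Pi(\Phi_k)\to0$ a.s. Since $\Phi_k=\varphi$ on $\D$,
\[
 \Pi_\inn(\varphi)=\lim_{k\to\infty}\bigl(\E\,\Pi(\Phi_k)-\Pi_\out(\Phi_k)\bigr)
 \quad\text{a.s.}
\]
The right side is a measurable function of $\Pi_\out$.
\end{proof}

\section{Tolerance: Two Facts about Equivalent Measures}\label{general}

Let $\sigma$ be the zero map on $\C^m$ if $\Pi=\G$, and the map
$a\mapsto\sum_ia_i$ if $\Pi=\Z$. Let $\lambda_s$ be Lebesgue measure on
$\{a\in\D^m:\sigma(a)=s\}$, and let $\dd s$ be Lebesgue measure on the range of
$\sigma$. (On a single point, Lebesgue measure means a unit mass.) We normalize
these so that $\dd a=\lambda_s(\dd a)\,\dd s$ on $\D^m$.

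\begin{proposition}\label{bayes}
Suppose that $(R_s)$ is a measurable family of probability measures on $\Conf$
such that
\[
 \mu_m\equiv\dd a\,R_{\sigma(a)}(\dd\omega)\quad\text{on }\D^m\times\Conf_\out .
\]
Then $\rho(\Pi_\out,\cdot)\equiv\lambda_{\sigma(\uz)}$ a.s.\ on $\Omega^m$.
\end{proposition}

\begin{proof}
Choose a Borel density $h$ of the first measure with respect to the second, with
$0<h<\infty$ everywhere. On $\Omega^m$, the triple $(\uz,\Pi_\out,\sigma(\uz))$ has
law
\[
 h(a,\omega)\,\lambda_s(\dd a)\,R_s(\dd\omega)\,\dd s .
\]
So its last two entries have density
$W(\omega,s)=\int h(a,\omega)\lambda_s(\dd a)$, which is a.s.\ positive and finite
at their observed value. Given these entries and $\Omega^m$, the law of $\uz$ is
$W(\omega,s)^{-1}h(a,\omega)\lambda_s(\dd a)$, which is equivalent to $\lambda_s$.
By Theorems \ref{gin-1} and \ref{gaf-1}, both $\Omega^m$ and $\sigma(\uz)$ are
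determined by $\Pi_\out$. Hence this is the conditional law given $\Pi_\out$ alone.
\end{proof}

The second fact, needed only for the GAF, is a standard consequence of the lower
semicontinuity of the relative entropy
$H(\mu\,|\,\nu)=\int\log(\dd\mu/\dd\nu)\,\dd\mu$.

\begin{proposition}\label{entropy}
Let $\nu_n\to\nu$ and $\nu_n'\to\nu'$ be weakly convergent probability measures on
a Polish space. If $\nu_n\equiv\nu_n'$ and $H(\nu_n\,|\,\nu_n')\le C$ for all $n$,
then $\nu\ll\nu'$.
\end{proposition}

\begin{proof}
For bounded continuous $\varphi$, Jensen's inequality gives
$\int(\varphi-\log\frac{\dd\nu_n}{\dd\nu_n'})\,\dd\nu_n\le\log\int e^\varphi\dd\nu_n'$.
In the limit,
\[
 \int\varphi\,\dd\nu\le C+\log\int e^\varphi\,\dd\nu' .
\]
If $A$ is closed and $\nu'(A)=0$, let $\varphi$ decrease to $t\mathbf 1_A$. We get
$t\nu(A)\le C$ for every $t>0$, so $\nu(A)=0$. Inner regularity of $\nu$ extends
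this to Borel sets.
\end{proof}

\section{Tolerance of the Ginibre Ensemble}\label{tolgin}

\begin{proposition}\label{disk}
Let $\Pi=\G$ and let $\D$ be an open disk. Then $\mu_m\equiv\dd a\,R(\dd\omega)$,
where $R$ is the law of $\G_\out$ given $\Omega^m$.
\end{proposition}

\begin{proof}
Put $\gamma(\dd a)=e^{-\sum|a_i|^2}\dd a$ on $\D^m$. Let $\K$ be the set of
holomorphic functions $F$ on $\D^m$ with $\int|F|^2\dd\gamma\le1$. It is locally
bounded by the mean value inequality, and closed by Fatou's lemma. By Montel's
theorem, $\K$ is a compact metrizable space.

Let $(\uz_n,\omega_n)$ be the inside vector and the outside configuration of $\G_n$,
conditioned to have $m$ points in $\D$. Almost surely $\G$ has no point on
$\partial\D$. Hence $(\uz_n,\omega_n)$ converges in distribution, in
$\D^m\times\Conf$, to $(\uz,\G_\out)$ conditioned on $\Omega^m$. By
\eqref{gindens}, the law of $\uz_n$ given $\omega_n$ is $|F_n|^2\dd\gamma$, where
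\[
 F_n(a)=c(\omega_n)\prod_{i<j}(a_i-a_j)\prod_{i=1}^m\prod_{w\in\omega_n}(a_i-w)
\]
and $c(\omega_n)>0$ is the normalizing constant. In particular $F_n\in\K$.

Since $\K$ is compact, $(\uz_n,\omega_n,F_n)$ converges in distribution along a
subsequence to some $(\uz,\omega,F)$. For $\varphi\in C_c(\D^m)$ and bounded
continuous $\Theta$ on $\Conf\times\K$, we have
\[
 \E\bigl[\varphi(\uz_n)\,\Theta(\omega_n,F_n)\bigr]
 =\E\Bigl[\Theta(\omega_n,F_n)\int\varphi\,|F_n|^2\dd\gamma\Bigr].
\]
As $\varphi$ has compact support, both sides are expectations of bounded
continuous functions of the triple. The identity therefore holds for
$(\uz,\omega,F)$. Such test functions determine a finite measure, so this triple
has law
\begin{equation}\label{triple}
 |F(a)|^2\,\gamma(\dd a)\,M(\dd\omega,\dd F),
\end{equation}
where $M$ is the law of $(\omega,F)$.

The measure \eqref{triple} has total mass one, while $\int|F|^2\dd\gamma\le1$ on
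$\K$. Hence $\int|F|^2\dd\gamma=1$ a.s. Thus $F$ is a.s.\ a nonzero holomorphic
function on the connected set $\D^m$, and its zero set is Lebesgue null. So
\eqref{triple} is equivalent to $\dd a\,M(\dd\omega,\dd F)$. Forgetting the
coordinate $F$ proves the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{gin-2}}]
For general $\D$, choose an open disk $B\supset\D$. Form $\G'$ by replacing the
points of $\G$ in $B$ with the same number of independent uniform points of $B$.
Proposition \ref{disk} for $B$, summed over the possible numbers of points, says
that $\G$ and $\G'$ have equivalent laws. So $\mu_m\equiv\mu_m'$, where these
measures are defined for $\G$ and $\G'$ with respect to $\D$.

Now reveal $\G$, which of the new points fall in $\D$, and the positions of the
other new points. This determines $\G'_\out$ and $|\G'_\inn|$, and leaves the points
in $\D$ independent and uniform. Hence $\mu_m'$ is a constant multiple of
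$\dd a\,R'(\dd\omega)$ for some probability measure $R'$. Apply Proposition
\ref{bayes}.
\end{proof}

\section{Tolerance of the GAF zeroes}\label{tolgaf}

For $a\in\C^m$ put $p_a(z)=\prod_{i=1}^m(z-a_i)$. Let $g_a$ be the quotient of $f$ by
$p_a$, that is, the unique entire function for which $f-p_ag_a$ is a polynomial of
degree less than $m$. On any circle large enough to enclose $z,a_1,\dots,a_m$,
\begin{equation}\label{quotient}
 g_a(z)=\frac1{2\pi i}\oint\frac{f(w)}{p_a(w)(w-z)}\,\dd w ,
\end{equation}
because the remainder contributes an integrand that is $O(|w|^{-2})$ at infinity.
So $g_a$ is continuous in $(a,f)$ and holomorphic in $a$. It does not depend on
$\xi_0,\dots,\xi_{m-1}$. Let $Q_a$ be the law of $Z(g_a)$; this is a measurable
family of probability measures on $\Conf$.

\subsection{The joint law of the inside and outside zeroes}

\begin{proposition}\label{joint}
For $\Pi=\Z$ we have $\mu_m\equiv\dd a\,Q_a(\dd\omega)$ on $\D^m\times\Conf_\out$.
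\end{proposition}

\begin{proof}
Write $f=v+t$, where $v=f_{m-1}$ lies in the space $V\cong\C^m$ of polynomials of
degree less than $m$. Then $v$ is independent of $t$ and has a strictly positive
density $\chi$ on $V$. Condition on $t$. This fixes all the quotients $g_a$, the
Borel set
\[
 A=\{a\in\D^m:\ \text{the $a_i$ are distinct and $g_a$ has no zero in $\D$}\},
\]
and the holomorphic map $u:\C^m\to V$ given by $u(a)=p_ag_a-t$.

We have $f=p_ag_a+(v-u(a))$. So $f$ vanishes at $m$ distinct points
$a_1,\dots,a_m$ if and only if $v=u(a)$, and in that case $f=p_ag_a$. Since the
zeroes of $f$ are a.s.\ simple, the solutions $a\in A$ of $u(a)=v$ on the event
$\Omega^m$ are exactly the $m!$ orderings of $\Z_\inn$, and each has
$Z(g_a)=\Z_\out$. Off $\Omega^m$ there are no solutions.

The Jacobian of $u$ does not vanish on $A$. Indeed, the polynomial
\[
 \frac{\partial u}{\partial a_j}
 =-g_a\prod_{l\ne j}(z-a_l)+p_a\frac{\partial g_a}{\partial a_j}
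\]
vanishes at $z=a_i$ for $i\ne j$ and not at $z=a_j$. These $m$ polynomials are
therefore linearly independent.

Now change variables by $v=u(a)$, counting all preimages in $A$, and then average
over $t$. For Borel $E\subset\D^m\times\Conf_\out$ we obtain
\begin{align*}
 m!\,\mu_m(E)
 &=\E\int_V\ \sum_{a\in A:\,u(a)=v}\mathbf 1_E\bigl(a,Z(g_a)\bigr)\,\chi(v)\,\dd v\\
 &=\E\int_A\mathbf 1_E\bigl(a,Z(g_a)\bigr)\,\chi(u(a))\,|\det u'(a)|^2\,\dd a .
\end{align*}
The weight $\chi(u(a))|\det u'(a)|^2$ is strictly positive on $A$. Also, if the
$a_i$ are distinct, then $(a,Z(g_a))\in E$ already forces $a\in A$. Hence
$\mu_m(E)=0$ if and only if $\int_{\D^m}\P\bigl((a,Z(g_a))\in E\bigr)\,\dd a=0$.
\end{proof}

\subsection{Comparison of the quotients}

\begin{proposition}\label{compare}
If $a,b\in\C^m$ and $\sum_ia_i=\sum_ib_i$, then the random entire functions $g_a$
and $g_b$ have equivalent laws. In particular $Q_a\equiv Q_b$.
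\end{proposition}

\begin{proof}
For $n\ge m$, let $g_a^n$ be the quotient of $f_n$ by $p_a$, and let $\nu_a^n$ be
its law. By \eqref{quotient}, $g_a^n\to g_a$ a.s., and likewise for $b$. By
Proposition \ref{entropy} and the symmetry between $a$ and $b$, it suffices to
bound $H(\nu_a^n\,|\,\nu_b^n)$ uniformly in $n$.

For a polynomial $q=\sum q_kz^k$, put $\|q\|^2=\sum_{k=m}^nk!\,|q_k|^2$. Consider
the linear map that sends a polynomial $g$ of degree at most $n-m$ to the
coefficients of $z^m,\dots,z^n$ in $p_ag$. It is triangular with ones on the
diagonal, and it sends $g_a^n$ to $(\xi_k/\sqrt{k!})_{k=m}^n$. So $\nu_a^n$ has
density $C_n\exp(-\|p_ag\|^2)$, with $C_n$ independent of $a$. It follows that
\[
 H(\nu_a^n\,|\,\nu_b^n)=\E\|p_bg_a^n\|^2-\E\|p_ag_a^n\|^2 .
\]

Expand $p_b/p_a=\sum_{r\ge0}c_rz^{-r}$ near infinity. The $c_r$ grow at most
exponentially, and
\[
 c_0=1,\qquad c_1=\sum_ia_i-\sum_ib_i=0 .
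\]
Since $p_bg_a^n=(p_b/p_a)\cdot p_ag_a^n$, its coefficient of $z^k$, for
$m\le k\le n$, is $\sum_{r=0}^{n-k}c_r\xi_{k+r}/\sqrt{(k+r)!}$. The $\xi_k$ are
orthonormal, and the terms with $r=0$ account for $\E\|p_ag_a^n\|^2$. Therefore
\begin{equation}\label{H}
 H(\nu_a^n\,|\,\nu_b^n)=\sum_{k=m}^n\sum_{r=1}^{n-k}|c_r|^2\frac{k!}{(k+r)!}.
\end{equation}
The terms with $r=1$ vanish, and $(k+r)!\ge(k+2)!\,(r-2)!$ for $r\ge2$. So
\eqref{H} is at most
\[
 \sum_{k\ge0}\frac1{(k+1)(k+2)}\ \sum_{r\ge2}\frac{|c_r|^2}{(r-2)!}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{gaf-2}}]
Put $R_s=Q_{(s,0,\dots,0)}$. By Proposition \ref{compare}, $Q_a\equiv R_{\sigma(a)}$
for every $a$. Proposition \ref{joint} and Fubini's theorem then give
$\mu_m\equiv\dd a\,R_{\sigma(a)}(\dd\omega)$ on $\D^m\times\Conf_\out$. Apply
Proposition \ref{bayes}.
\end{proof}

\begin{remark}
Formula \eqref{H} holds for all $a,b\in\C^m$, and gives
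\[
 H(\nu_a^n\,|\,\nu_b^n)=\Bigl|\sum_ia_i-\sum_ib_i\Bigr|^2\log n+O(1).
\]
Thus the sum, which Theorem \ref{gaf-1} shows to be rigid, is the only feature of
the $m$ points that costs unbounded entropy to change.
\end{remark}

\end{document}
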